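\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tcr}{\mathrm{cr}}
\newcommand{\rcr}{\overline{\mathrm{cr}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Corr}{Corr}
\DeclareMathOperator{\diam}{diam}
\renewcommand{\paragraph}[1]{\subsubsection*{#1}}

\title[Crossings and Stress by Planting a Crossing]
{Crossings and Stress of Random Geometric Graphs by Planting a Crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Project a random geometric graph in $\R^d$ onto a plane. Chimani, D\"oring and
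Reitzner found the asymptotic mean and variance of the number of crossings and
showed that this number is positively correlated with the stress. We give a
short proof of these results, including the leading constants. It uses one
limit of Buffon type and one covariance identity, which describes the effect of
inserting a crossing into the graph.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{crossing number} $\tcr(G_0)$ of an abstract graph $G_0$ is the least
number of edge crossings with which it can be drawn in the plane. Allowing only
straight edges gives the \emph{rectilinear crossing number}
$\rcr(G_0)\ge\tcr(G_0)$. Computing $\tcr(G_0)$ is NP-hard~\cite{GJ}, so one
looks for simple rules that draw typical graphs well.

\paragraph{Random Geometric Graphs (RGGs)}
An RGG $G$ has as vertices the points of a Poisson process of intensity $t$ in a
convex body in $\R^d$, and it joins any two of them at distance at most
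$\delta$. Chimani, D\"oring and Reitzner~\cite{CDR} proposed to draw $G$ by
projecting it orthogonally onto a plane $L$. They determined the asymptotic mean
and variance of the number $X$ of crossings in this drawing, and deduced
approximation guarantees for the underlying abstract graph $G_0$. D\"oring and
de~Jonge~\cite{DdJ} added an error term for the mean and limit theorems.
De~Jonge and Nagy~\cite{dJN} studied projections without crossings, and
D\"oring and Nagy~\cite{DN} treated more general connection rules.

\paragraph{Stress}
The stress $S$ of the drawing is a weighted sum of the squared errors that it
makes in the distances between vertices. It was shown in~\cite{CDR} that the
correlation of $X$ and $S$ stays positive as $t\to\infty$.

\paragraph{Contribution}
We give a simpler proof of these results of~\cite{CDR}. The original argument
estimates a fourfold and a sixfold integral from above and below, using inner
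parallel sets. It then expands $X^2$ and examines the ways in which two
quadruples of vertices can overlap; the variance bounds in~\cite{dJN,DN} also
go through a list of configurations. We need a single integral, the expected
number of edges that cross a given edge. In place of the expansion, we insert
one crossing into the graph and ask of each crossing so created whether one or
both of its edges are new.

The tools are classical. The parallelogram in Lemma~\ref{le:buffon} is the one
of Buffon's needle problem~\cite{Santalo}, and it also appears
in~\cite[Lemma~8]{CDR}. Lemma~\ref{le:plant} is the covariance identity for
size-bias couplings~\cite{GR}; this coupling is applied to Poisson U-statistics
in~\cite{PS}. Theorem~\ref{th:tail} is proved by Janson's
argument~\cite{Janson}, and Gaussian lower tails for Poisson U-statistics are
known from Bachmann and Peccati~\cite{BP}.

\section{An Overview of the Core Results}

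The main result is the following. We state only the orders of magnitude here;
the leading constants are given in the theorems referred to.

\begin{theorem}[see Theorems~\ref{th:mean}, \ref{th:var} and~\ref{th:cov}]
Fix a plane $L$, and let $t\to\infty$ and $\delta\to0$ with $t\delta^d$ bounded
away from zero. Then $\E X=\Theta(t^4\delta^{2d+2})$. If $d\ge3$ and the stress
has a bounded kernel that is not almost everywhere zero, then
\[
 \Var X=\Theta(t^7\delta^{4d+4}),\qquad
 \Cov(X,S)=\Theta(t^5\delta^{2d+2}),
\]
and the correlation of $X$ and $S$ is bounded below by a positive constant for
large $t$.
\end{theorem}

These are Theorems~12, 13 and~23 of~\cite{CDR}, under the same hypotheses. The
closed forms printed there for two constants need correction, as we explain
after Lemma~\ref{le:buffon}.

We also derive the algorithmic consequences. With high probability, $X$ exceeds
$\tcr(G_0)$ by a factor that depends only on the edge density and is constant
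for $d=2$ (Corollary~\ref{cor:approx}). Moreover, $X$ falls below half its mean
with probability at most $e^{-ct}$ (Theorem~\ref{th:tail}), which improves the
bound $e^{-ct^{1/4}}$ of~\cite[Theorems~17 and~20]{CDR}. Random planes are
treated in Section~\ref{sec:random} and Corollary~\ref{cor:ball}.

\section{Notation and Tools from Stochastic Geometry}

Let $d\ge2$, let $W\subset\R^d$ be a convex body of volume one, and let $V$ be a
Poisson process on $W$ of intensity $t\ge1$. We write $u\sim v$ if $u,v\in W$
and $\|u-v\|\le\delta$; this relation defines the edges of $G$. The radius
$\delta=\delta_t$ is bounded, tends to zero as $t\to\infty$, and satisfies
\begin{equation}\label{eq:regime}
 t\delta^d\ge c_0>0 .
\end{equation}
We write $\lambda_k$ for $k$-dimensional volume, $B_k$ for the unit ball, and
$\kappa_k=\lambda_k(B_k)$. Orthogonal projection onto the linear plane $L$ is
denoted by $|_L$. Put
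\[
 \varphi(v)=\lambda_{d-2}\bigl((v+L^\perp)\cap W\bigr),\qquad
 I^{(k)}=\int_W\varphi(v)^{k-1}\,dv=\int_{W|_L}\varphi(v)^k\,dv .
\]
The function $\varphi$ is positive in the interior of $W$, and equals $1$ on $W$
if $d=2$. Unless stated otherwise, $L$ is fixed and moments refer to $V$. From
now on, the constants in $\cO$, $\Omega$ and $\Theta$ do not depend on $L$.

Let $V^k_{\ne}$ be the set of $k$-tuples of distinct points of $V$. We use two
textbook facts. The \emph{Mecke formula} \cite[Theorem~4.4]{LP} says that, for
measurable $\Phi\ge0$,
\begin{equation}\label{eq:mecke}
 \E\sum_{\bv\in V^k_{\ne}}\Phi(\bv,V)
 =t^k\int_{W^k}\E\,\Phi(\bv,V\cup\bv)\,d\bv ,
\end{equation}
where $V\cup\bv=V\cup\{v_1,\dots,v_k\}$. The \emph{Harris--FKG inequality}
\cite[Theorem~20.4]{LP}, needed only for Theorem~\ref{th:tail}, says that
$\E F_1F_2\ge\E F_1\,\E F_2$ for bounded functions $F_1,F_2$ of $V$ that both
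decrease when points are added.

For a function $F$ of $V$, let $\Delta_\bv F=F(V\cup\bv)-F(V)$ be the effect of
\emph{planting} the points $v_1,\dots,v_k$.

\begin{lemma}\label{le:plant}
Let $U=\sum_{\bv\in V^k_{\ne}}q(\bv)$ with $q\ge0$ bounded and measurable, and
let $F\ge0$ be measurable and bounded by a polynomial in $|V|$. Then
\[
 \Cov(U,F)=t^k\int_{W^k}q(\bv)\,\E\Delta_\bv F\,d\bv .
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:mecke}, $\E UF=t^k\int q(\bv)\,\E F(V\cup\bv)\,d\bv$ and
$\E U=t^k\int q(\bv)\,d\bv$. Subtract $\E U\,\E F$ from the first equation.
\end{proof}

\section{Rectilinear Crossing Number of an RGG}

Almost surely the projection of $G$ is a drawing in general position. Its number
of crossings is $X=\frac18\sum_{\bv\in V^4_{\ne}}f(\bv)$, where
\[
 f(\bv)=\ind\bigl(v_1\sim v_2,\ v_3\sim v_4,\
 [v_1,v_2]|_L\cap[v_3,v_4]|_L\ne\emptyset\bigr).
\]
Define
\[
 h(v_1,v_2)=\frac{t^2}2\int_{W^2}f(\bv)\,dv_3\,dv_4,\qquad
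 H(v)=t\int_Wh(v,u)\,du .
\]
By~\eqref{eq:mecke}, $h(u,v)$ is the expected number of edges of $G$ that cross
a planted edge $uv$, and $H(v)$ is the expected number of crossings created by
planting the single vertex $v$. Note that $h(u,v)=0$ unless $u\sim v$.

Let $\mu(d\bv)=\frac18t^4f(\bv)\,d\bv$. This measure on $W^4$ has total mass
$\E X$. By the symmetries of $f$, its marginals are
\begin{equation}\label{eq:marg}
\begin{aligned}
 &\tfrac14t\,H(v)\,dv &&\text{for each vertex $v_i$,}\\
 &\tfrac14t^2\,h(u,v)\,du\,dv &&\text{for each of the edges $(v_1,v_2)$ and
 $(v_3,v_4)$.}
\end{aligned}
\end{equation}

\subsection{One Geometric Integral}

The constants that we need are
\begin{align*}
 \beta&=\int_{B_d}|z_1|\,dz=\frac{2\kappa_{d-1}}{d+1},\\
 c_d&=\beta\int_{B_d}\bigl\|x|_L\bigr\|\,dx=\frac\pi2\beta^2,&
 c_d'&=\beta^2\int_{B_d}\bigl\|x|_L\bigr\|^2dx=\frac{2\kappa_d}{d+2}\beta^2 .
\end{align*}
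The value of $c_d$ follows because $\|x|_L\|$ is $\pi/2$ times the average of
$|\langle x,e\rangle|$ over the unit vectors $e\in L$.

\begin{lemma}\label{le:buffon}
For $v\in W$ and $x\in B_d$ put
$h_\delta(v,x)=h(v,v+\delta x)/(t^2\delta^{d+2})$. Then $h_\delta=\cO(1)$
uniformly, and for almost all $v$ and all $x$,
\[
 h_\delta(v,x)\to\tfrac12\beta\,\bigl\|x|_L\bigr\|\,\varphi(v)
 \qquad(\delta\to0).
\]
\end{lemma}

\begin{proof}
We may assume $v+\delta x\in W$: otherwise $h_\delta(v,x)=0$, and for interior
$v$ this does not happen once $\delta$ is small. Write $v_4=v_3+\delta z$ with
$z\in B_d$. The projections of $[v,v+\delta x]$ and $[v_3,v_4]$ meet exactly if
$v_3|_L\in v|_L+\delta P$, where $P$ is the parallelogram
$[0,x|_L]+[0,-z|_L]$. Substituting $v_3=v|_L+y+\delta p$ with $y\in L^\perp$ and
$p\in P$ gives
\[
 h_\delta(v,x)=\frac12\int_{B_d}\int_P\int_{W|_{L^\perp}}
 \ind\bigl(v|_L+y+\delta p\in W,\ v|_L+y+\delta(p+z)\in W\bigr)\,dy\,dp\,dz .
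\]
The domain does not depend on $\delta$, and its measure is at most
$\kappa_d\kappa_{d-2}(\diam W)^{d-2}$. This proves the bound. The indicator
tends to $\ind(v|_L+y\in W)$ unless $v|_L+y\in\partial W$. Since
$\lambda_d(\partial W)=0$, the exceptional $y$ form a null set for almost every
$v$. By dominated convergence,
$h_\delta(v,x)\to\frac12\varphi(v)\int_{B_d}\lambda_2(P)\,dz$. Finally,
$\lambda_2(P)=|\langle z,x^*\rangle|$, where $x^*$ is $x|_L$ turned by a right
angle within $L$. So the last integral is $\beta\|x|_L\|$.
\end{proof}

Since $H(v)=t^3\delta^{2d+2}\int_{B_d}h_\delta(v,x)\,dx$, it follows that
\begin{equation}\label{eq:H}
 \frac{H(v)}{t^3\delta^{2d+2}}\ \text{ is $\cO(1)$ and tends to }\
 \tfrac12c_d\,\varphi(v)\ \text{ for almost all $v$.}
\end{equation}
All asymptotic constants below come from~\eqref{eq:H} or Lemma~\ref{le:buffon}
by dominated convergence.

\smallskip\noindent\emph{Remark.}
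The constants $c_d$ and $c_d'$ are the same integrals as in the proofs
of~\cite[Lemmas~8 and~10]{CDR}, namely the integrals over $x\in B_d$ of
$\int_{B_d}\lambda_2(P)\,dz$ and of its square. The evaluation there has $1-r$
in place of $1-r^2$ in the volume of a section of $B_d$; for $c_d$ this was
pointed out in~\cite{DN}. In addition, the angular integral for $c'_d$ equals
$32\pi$ rather than $\pi$.

\subsection{Projecting on a Fixed Plane}

\subsubsection{The Expectation}

\begin{theorem}\label{th:mean}
For $d\ge2$ and $t\to\infty$,
\[
 \E X=\bigl(\tfrac18c_dI^{(2)}+o(1)\bigr)\,t^4\delta^{2d+2}.
\]
Moreover, $\E X=\Theta(t^4\delta^{2d+2})$ uniformly in $L$ and $t\ge1$.
\end{theorem}

\begin{proof}
By~\eqref{eq:marg}, $\E X=\frac t4\int_WH$. So~\eqref{eq:H} gives the formula
and the upper bound. For the uniform lower bound, count only the crossings among
vertices in a fixed ball inside $W$. Their mean is $t^4a(\delta)$, where $a$ is
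nondecreasing and independent of $L$. The same computation for that ball shows
that $a(\delta)/\delta^{2d+2}$ has a positive limit at $0$. Hence this ratio is
bounded away from zero for bounded $\delta$.
\end{proof}

\subsubsection{The Variance}

\begin{theorem}\label{th:var}
Put $c_d''=2c_d^2+c_d'/(t\delta^d)$. For $d\ge3$ and $t\to\infty$,
\[
 \Var X=\bigl(\tfrac18c_d''I^{(3)}+o(1)\bigr)\,t^7\delta^{4d+4}.
\]
For all $d\ge2$ and $t\ge1$ we have $\Var X=\cO(t^7\delta^{4d+4})$.
\end{theorem}

\begin{proof}
By Lemma~\ref{le:plant}, $\Var X=\int\E\Delta_\bv X\,d\mu$. Plant
$v_1,\dots,v_4$, and call an edge \emph{new} if it has a planted endpoint. Then
$\Delta_\bv X$ counts the crossings with one or two new edges.

Consider the crossings with exactly one new edge. Their expected number is
$H(v_i)$ for the edges from $v_i$ to $V$, and $h(v_i,v_j)$ for the edge
$v_iv_j$. The number of crossings with two new edges is at most the square of
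the number of new edges. The latter is at most $6$ plus the sum of four Poisson
variables, each of mean at most $\kappa_dt\delta^d$. With~\eqref{eq:regime} we
get, uniformly in $\bv$,
\[
 \E\Delta_\bv X=\sum_iH(v_i)+\sum_{i<j}h(v_i,v_j)+\cO(t^2\delta^{2d}).
\]

Now integrate against $\mu$. The last term gives
$\cO(t^2\delta^{2d}\,\E X)=\cO(t^6\delta^{4d+2})$. If $i\le2<j$ and
$h(v_i,v_j)\ne0$, then $v_i\sim v_j$ links the two planted edges into a path.
Such $\bv$ have $\mu$-measure $\cO(t^4\delta^{3d})$, and
$h=\cO(t^2\delta^{d+2})$, so these terms also give $\cO(t^6\delta^{4d+2})$. The
remaining terms are read off from~\eqref{eq:marg}:
\begin{equation}\label{eq:var}
 \Var X=t\int_WH^2+\frac{t^2}2\int_{W^2}h^2+\cO(t^6\delta^{4d+2}).
\end{equation}
By~\eqref{eq:H} and Lemma~\ref{le:buffon},
\begin{align*}
 t\int_WH^2&=\bigl(\tfrac14c_d^2I^{(3)}+o(1)\bigr)\,t^7\delta^{4d+4},\\
 \frac{t^2}2\int_{W^2}h^2
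 =\frac{t^6\delta^{3d+4}}2\int_{W\times B_d}h_\delta^2
 &=\bigl(\tfrac18c_d'I^{(3)}+o(1)\bigr)\,t^6\delta^{3d+4},
\end{align*}
and both are $\cO(t^7\delta^{4d+4})$ uniformly. The error in~\eqref{eq:var},
divided by $t^7\delta^{4d+4}$, is $\cO(1/(t\delta^2))=\cO(\delta^{d-2})$
by~\eqref{eq:regime}. This is bounded for $d\ge2$ and tends to zero for $d\ge3$.
\end{proof}

The two theorems show that, uniformly in $L$,
\begin{equation}\label{eq:ratio}
 \Var X/(\E X)^2=\cO(1/t).
\end{equation}

\begin{corollary}\label{cor:approx}
Let $d\ge2$. Then $X/(t^4\delta^{2d+2})\to\frac18c_dI^{(2)}$ in probability. Let
$n$ and $m$ be the numbers of vertices and edges of $G$, and put
$\alpha=(m/n^2)^{(2-d)/d}$. With probability tending to one, uniformly in $L$,
\[
 X=\Theta(\alpha\,m^3/n^2)\qquad\text{and}\qquad
 \tcr(G_0)\le\rcr(G_0)\le X=\cO(\alpha)\,\tcr(G_0).
\]
\end{corollary}

\begin{proof}
The first claim follows from~\eqref{eq:ratio} and Chebyshev's inequality. Next,
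$\E m=\Theta(t^2\delta^d)$ by~\eqref{eq:mecke}, and
$\Var m\le(1+2\kappa_dt\delta^d)\,\E m$ by Lemma~\ref{le:plant}. So with high
probability $n=\Theta(t)$, $m=\Theta(t^2\delta^d)$ and
$X=\Theta(t^4\delta^{2d+2})$, and then $\alpha=\Theta(\delta^{2-d})$. It remains
to show $\tcr(G_0)=\Omega(t^4\delta^{3d})$.

For large $t$, the body $W$ contains $\Theta(\delta^{-d})$ disjoint cubes of
diameter $\delta$. Their vertex counts are independent Poisson variables of mean
$\Lambda=d^{-d/2}t\delta^d\ge d^{-d/2}c_0$. Each count is therefore at least
$\max(5,\Lambda/2)$ with probability bounded away from zero, and with high
probability this happens for a fixed fraction of the cubes. The vertices of a
cube form a clique. For $N\ge5$ we have
$\tcr(K_N)\ge\binom N5/(N-4)=\Omega(N^4)$, since in an optimal drawing every
$K_5$ contains a crossing and every crossing lies in $N-4$ copies of $K_5$.
Summing over the cubes gives
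$\tcr(G_0)=\Omega(\delta^{-d}\Lambda^4)=\Omega(t^4\delta^{3d})$.
\end{proof}

\subsubsection{A Deviation Inequality}

\begin{theorem}\label{th:tail}
There is $c>0$, independent of $L$, such that for $t\ge1$ and
$0<\varepsilon\le1$,
\[
 \Prob\bigl(X\le(1-\varepsilon)\E X\bigr)
 \le\exp\Bigl(-\frac{\varepsilon^2(\E X)^2}{2\Var X}\Bigr)
 \le e^{-c\varepsilon^2t}.
\]
\end{theorem}

\begin{proof}
Let $\psi(\theta)=\E e^{-\theta X}$ for $\theta\ge0$. Both $X$ and
$\Delta_\bv X$ increase when points are added to $V$. By~\eqref{eq:mecke}, the
Harris--FKG inequality and $e^{-r}\ge1-r$,
\begin{align*}
 -\psi'(\theta)=\E Xe^{-\theta X}
 &=\int\E\bigl[e^{-\theta X}e^{-\theta\Delta_\bv X}\bigr]\,d\mu\\
 &\ge\psi(\theta)\int(1-\theta\,\E\Delta_\bv X)\,d\mu
 =\psi(\theta)\,(\E X-\theta\Var X).
\end{align*}
Hence $\log\psi(\theta)\le-\theta\,\E X+\frac12\theta^2\Var X$. Apply Markov's
inequality to $e^{-\theta X}$ with $\theta=\varepsilon\,\E X/\Var X$, and then
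use~\eqref{eq:ratio}.
\end{proof}

In particular, $\Prob(X\le c_1t^4\delta^{3d})\le e^{-ct/4}$ whenever
$c_1t^4\delta^{3d}\le\frac12\E X$. By Theorem~\ref{th:mean}, this holds for all
$t\ge1$ if $c_1$ is small. For $d\ge3$ it holds for any $c_1$ once $t$ is large.

\subsection{Projecting on a Random Plane}\label{sec:random}

Let $L$ be uniformly distributed and independent of $V$. All our bounds are
uniform in $L$, so Corollary~\ref{cor:approx} and the tail bounds remain true,
with $I^{(2)}$ and $\E X=\E_VX$ now depending on $L$. Dominated convergence and
the decomposition $\Var_{L,V}X=\E_L\Var_VX+\Var_L\E_VX$ give
\begin{align*}
 \E_{L,V}X&=\bigl(\tfrac18c_d\,\E_LI^{(2)}+o(1)\bigr)\,t^4\delta^{2d+2},\\
 \Var_{L,V}X&=\bigl(\tfrac1{64}c_d^2\Var_LI^{(2)}+o(1)\bigr)\,t^8\delta^{4d+4}.
\end{align*}
If $W$ is a ball, the law of $X$ does not depend on $L$. Then
Theorems~\ref{th:mean} and~\ref{th:var} hold unchanged for $\E_{L,V}$ and
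$\Var_{L,V}$.

\section{The Stress of an RGG}

Let $d_0$ and $d_L$ be the distances between two points before and after
projection, and let $w$ be a positive weight function. The stress is
\[
 S=\frac12\sum_{(u,v)\in V^2_{\ne}}g(u,v),\qquad
 g(u,v)=w(u,v)\bigl(d_0(u,v)-d_L(u,v)\bigr)^2 .
\]
As in~\cite{CDR}, the kernel $g$ is a fixed bounded measurable function of the
two points. We may take it to be symmetric, and we let the implied constants
depend on its bound. For Euclidean distances and $w=d_0^{-2}$, for example, we
have $g\le1$, and $g>0$ almost everywhere if $d\ge3$.

Put $s(v)=\int_Wg(v,u)\,du$. By~\eqref{eq:mecke}, planting any number of points
has the effect
\begin{equation}\label{eq:plantS}
 \E\Delta_\bv S=t\sum_is(v_i)+\sum_{i<j}g(v_i,v_j).
\end{equation}

\begin{theorem}\label{th:stress}
We have $\E S=\frac12t^2\int_Ws$ and
$\Var S=t^3\int_Ws^2+\frac12t^2\int_{W^2}g^2$.
\end{theorem}

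\begin{proof}
The mean is given by~\eqref{eq:mecke}. By Lemma~\ref{le:plant}
and~\eqref{eq:plantS},
\[
 \Var S=\frac{t^2}2\int_{W^2}g(u,v)\bigl(ts(u)+ts(v)+g(u,v)\bigr)\,du\,dv .
 \qedhere
\]
\end{proof}

\section{Correlation between Crossing Number and Stress}

\subsection{Projecting on a Fixed Plane}

\begin{theorem}\label{th:cov}
We have $\Cov(X,S)\ge0$ for every $t$, and as $t\to\infty$,
\[
 \Cov(X,S)=\Bigl(\frac{c_d}2\int_W\varphi s+o(1)\Bigr)\,t^5\delta^{2d+2}.
\]
If $d\ge3$ and $g$ is not almost everywhere zero, then
\[
 \Corr(X,S)
 =\frac{c_d\int_W\varphi s}{\sqrt{\frac12c_d''\,I^{(3)}\int_Ws^2}}+o(1),
\]
and the main term is positive and bounded away from zero as $t\to\infty$.
\end{theorem}

\begin{proof}
Lemma~\ref{le:plant}, \eqref{eq:plantS} and~\eqref{eq:marg} give
\[
 0\le\int\E\Delta_\bv S\,d\mu=\Cov(X,S)=t^2\int_WHs+\cO(\E X).
\]
Now apply~\eqref{eq:H} and $\E X=\cO(t^4\delta^{2d+2})$. The correlation follows
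from Theorems~\ref{th:var} and~\ref{th:stress}. Its numerator is positive
because $\varphi>0$ in the interior of $W$, and $c_d''$ is bounded
by~\eqref{eq:regime}.
\end{proof}

\subsection{Projecting on a Random Plane}

Theorem~\ref{th:cov} applies conditionally on a random plane, for every $W$. In
the rotation invariant case of~\cite[Corollary~24]{CDR}, the conditioning can be
dropped.

\begin{corollary}\label{cor:ball}
Let $W$ be a ball centred at the origin, and suppose that $g$ is unchanged when
$u$, $v$ and $L$ are rotated together. Then Theorem~\ref{th:cov} also holds for
the covariance and the correlation taken jointly in $V$ and a uniform random
plane $L$.
\end{corollary}

\begin{proof}
The law of $(X,S)$ given $L$ does not depend on $L$.
\end{proof}

\section{Binomial Input}

If $V$ consists of $n$ independent uniform points of $W$, then
$\E X=3\binom n4\int_{W^4}f$. This is the integral evaluated in
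Theorem~\ref{th:mean}. Hence
$\E X=(\frac18c_dI^{(2)}+o(1))\,n^4\delta^{2d+2}$ as $n\to\infty$ and
$\delta\to0$.

\section{Conclusion}

To first order, a vertex at $v$ adds $\frac12c_dt^3\delta^{2d+2}\varphi(v)$
crossings and $ts(v)$ units of stress on average. The covariance is
asymptotically $t$ times the integral of the product of these two quantities,
which explains both its order and its sign.

\begin{thebibliography}{99}

\bibitem{BP}
S.~Bachmann and G.~Peccati,
\emph{Concentration bounds for geometric Poisson functionals: logarithmic
Sobolev inequalities revisited},
Electron. J. Probab. \textbf{21} (2016); arXiv:1504.03138.

\bibitem{CDR}
M.~Chimani, H.~D\"oring and M.~Reitzner,
\emph{Crossing numbers and stress of random graphs},
arXiv:1808.07558 (extended version, whose numbering we use); preliminary version
in Proc.\ GD 2018, LNCS 11282, 255--268.

\bibitem{DdJ}
H.~D\"oring and L.~de~Jonge,
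\emph{Limit theorems for the number of crossings and stress in projections of a
random geometric graph},
J. Appl. Probab. \textbf{63} (2026); arXiv:2408.03218.

\bibitem{DN}
H.~D\"oring and K.~Nagy,
\emph{Planarity and number of crossings in general models of random geometric
graphs},
arXiv:2609.08395 (2026).

\bibitem{GJ}
M.~R. Garey and D.~S. Johnson,
\emph{Crossing number is NP-complete},
SIAM J. Algebraic Discrete Methods \textbf{4} (1983), 312--316.

\bibitem{GR}
L.~Goldstein and Y.~Rinott,
\emph{Multivariate normal approximations by Stein's method and size bias
couplings},
J. Appl. Probab. \textbf{33} (1996), 1--17.

\bibitem{Janson}
S.~Janson,
\emph{Poisson approximation for large deviations},
Random Structures Algorithms \textbf{1} (1990), 221--229.

\bibitem{dJN}
L.~de~Jonge and K.~Nagy,
\emph{Existence of a plane without edge crossings in projections of the random
geometric graph},
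arXiv:2507.10389 (2025).

\bibitem{LP}
G.~Last and M.~Penrose,
\emph{Lectures on the Poisson Process},
Cambridge University Press, 2017.

\bibitem{PS}
F.~Pianoforte and M.~Schulte,
\emph{Poisson approximation with applications to stochastic geometry},
Electron. J. Probab. \textbf{26} (2021); arXiv:2104.02528.

\bibitem{Santalo}
L.~A. Santal\'o,
\emph{Integral Geometry and Geometric Probability},
Addison-Wesley, 1976.

\end{thebibliography}

\end{document}
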